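\documentclass[11pt,a4paper]{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fS}{\mathfrak{S}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{rem*}{Remark}

\title{The dimension of the attractor of the weakly damped Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the damped and driven Schr\"odinger equation on $\R^d$ with a mass-subcritical nonlinearity and an arbitrary force $f\in L^2(\R^d)$. We prove that its global attractor has finite fractal dimension for every $d$, with a bound polynomial in $\|f\|_2$. For saturable nonlinearities and small damping, the largest possible dimension is of order exactly $\|f\|_2^2$ if $d\le2$. For $d\ge3$ it grows faster.
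\end{abstract}

\section{Introduction}

This note concerns the number of degrees of freedom that survive at large times in the equation
\begin{equation}\label{eq:NLS}
 \ui\partial_t u+\Delta u+\theta u+\ui\gamma u=F(u)+f,\qquad x\in\R^d .
\end{equation}
Here $\gamma>0$ is the damping, $\theta\in\R$ the detuning and $f\in L^2(\R^d)$ a time-independent force. Typical nonlinearities are $F(u)=\pm|u|^pu$ and $F(u)=\pm|u|^2u/(1+|u|^2)$. In optics, \eqref{eq:NLS} is known as the Lugiato--Lefever equation~\cite{LL}.

The basic result is due to Ghidaglia~\cite{Gh}, who proved that the cubic equation on a bounded interval has an attractor of finite dimension. On the whole space, attractors were constructed by Lauren\c{c}ot~\cite{La} in the energy space for $d\le3$, and by Goubet and Molinet~\cite{GM} in $L^2(\R)$. Their dimension is harder to estimate, because the flow does not regularise and Sobolev embeddings are not compact. The usual remedy is to put $f$ in a weighted space. Wang and Huang~\cite{WH} removed this assumption for a fractional Schr\"odinger equation on the line. As far as we know, finiteness of the dimension for general $d$ and $f\in L^2$ has remained open, and no estimate of the correct order is known.

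For the Navier--Stokes equation, Ruelle~\cite{Ru} and Lieb~\cite{Li} obtained \emph{extensive} bounds, proportional to the volume, from the Lieb--Thirring inequality. If a force of fixed amplitude acts on a large region, the volume is proportional to $\|f\|_2^2$. An extensive bound for~\eqref{eq:NLS} would thus be one of order $\|f\|_2^2$.

We prove that the dimension is finite, and polynomially bounded, for all $d$ and all mass-subcritical nonlinearities. For saturable nonlinearities in $d\le2$ we obtain the extensive bound and show that it is optimal. The proof uses dispersion in place of dissipation. A decaying potential becomes a compact operator after integration along the free flow, so the linearised flow is a strict contraction plus a compact operator. The singular values of the latter are controlled by an inequality of Frank, Lewin, Lieb and Seiringer~\cite{FLLS}. To obtain the sharp order we also use that only the antilinear part of $F'(u)$ can change the norm of a perturbation. For $d\le2$ this part gives a Hilbert--Schmidt operator.

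In dimension $d\ge3$, on the other hand, no extensive bound holds uniformly in the detuning. A standing wave of wavenumber $k$ that fills a cube of side $\ell\gg k$ amplifies the modes in a thin shell around the sphere $|\xi|=k$. There are about $\ell^dk^{d-2}$ such modes, and this is much larger than the volume when $d\geq 3$ and $k$ is a small multiple of $\ell$.

\section{Results}

We assume that $F(z)=g(|z|^2)z$ with $g$ real-valued, that $F$ is of class $C^1$ as a map of $\R^2$, and that
\begin{equation}\label{eq:F}
 F'(0)=0,\qquad |F'(z)|\le C(1+|z|)^p\quad\text{for some } 0\le p<4/d .
\end{equation}
We call $F$ \emph{saturable} if one can take $p=0$. We regard $L^2=L^2(\R^d)$ as a real Hilbert space with norm $\|\cdot\|$. Constants may depend on $d$, $F$ and $\gamma$, but never on $\theta$ or $f$. Set
\[
 m=2+\frac4d,\qquad r=1+\frac d2,\qquad \beta=\frac{4p}{4-dp}.
\]
For an interval $I$ we use the spaces
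\begin{gather*}
 X_I=C(I,L^2)\cap L^m(I\times\R^d),\qquad N_I=L^1(I,L^2)+L^{m'}(I\times\R^d),\\
 Y_I=L^1(I,L^\infty)+L^r(I\times\R^d).
\end{gather*}
H\"older's inequality gives $\|Zw\|_{N_I}\le C\|Z\|_{Y_I}\|w\|_{X_I}$. By the Strichartz estimates, a solution of $\ui\partial_tw+\Delta w+\theta w=G$ satisfies $\|w\|_{X_I}\le C(\|w(t_0)\|+\|G\|_{N_I})$ for $t_0\in I$.

Suppose that $\|u\|_{X_I}\le C\mu$ with $\mu\ge1$. Splitting according to whether $|u|^p\le\Lambda$, where $\Lambda\ge1$, we find
\[
 \|F'(u)\|_{Y_I}\le C\big(|I|\Lambda+\mu^{4/d}\Lambda^{1-4/(dp)}\big),
\]
without the second term if $p=0$. Take for $\Lambda$ a large multiple of $\mu^\beta$. This shows that for every $\eps>0$ there is $c_\eps>0$ such that
\begin{equation}\label{eq:small}
 \|F'(u)\|_{Y_I}\le\eps\qquad\text{whenever } |I|\le c_\eps\mu^{-\beta}.
\end{equation}

\begin{lemma}\label{lem:wp}
For every $u_0\in L^2$, equation~\eqref{eq:NLS} has a unique solution $u(t)=S(t)u_0$ that belongs to $X_I$ for all compact $I\subset[0,\infty)$. The maps $S(t)$ are of class $C^1$ on $L^2$, and
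\begin{equation}\label{eq:mass}
 \|u(t)\|^2=\ue^{-2\gamma t}\|u_0\|^2+2\int_0^t\ue^{-2\gamma(t-s)}\,\mathrm{Im}\!\int f\,\overline{u(s)}\,\ud x\,\ud s .
\end{equation}
\end{lemma}
\begin{proof}
Let $\mu=1+\|u_0\|+\|f\|$. By~\eqref{eq:small}, the Duhamel map is a contraction on a ball of radius $C\mu$ in $X_I$ if $|I|\le c\mu^{-\beta}$. The same estimate gives uniqueness in $L^\infty(I,L^2)\cap L^m$. The identity~\eqref{eq:mass} follows by the usual regularisation, see~\cite[Sect.~4.6]{Ca}. It implies $\|u(t)\|\le\ue^{-\gamma t}\|u_0\|+\|f\|/\gamma$, and hence global existence.

Let $u_n\to u$ in $X_I$. On the set where $|u_n|+|u|\le\delta$, the difference $F'(u_n)-F'(u)$ is uniformly small if $\delta$ is. On the complement its $r$-th power is at most $C_\delta(|u_n|+|u|)^m$, so there it tends to zero in $L^r$ by dominated convergence along subsequences. Thus $F':X_I\to Y_I$ is continuous and $F:X_I\to N_I$ is $C^1$. The implicit function theorem shows that $S(t)$ is $C^1$.
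\end{proof}

\begin{definition}
The \emph{global attractor} is a compact set $\cA=\cA(f,\theta)\subset L^2$ that attracts all bounded sets and satisfies $S(t)\cA=\cA$ for $t\ge0$. We write $\dim\cA$ for its fractal (upper box-counting) dimension, and put
\[
 D(R)=\sup\big\{\dim\cA(f,\theta)\ \big|\ \theta\in\R,\ \|f\|\le R\big\}.
\]
\end{definition}

\begin{thm}\label{thm:upper}
For all $d\ge1$, $\gamma>0$, $\theta\in\R$ and $f\in L^2$ the global attractor exists, and
\[
 D(R)\le C(1+R)^{d\beta+\max\{4,2\beta\}}.
\]
If $F$ is saturable and $d\le2$, then $D(R)\le C(1+R)^2$.
\end{thm}

\begin{thm}\label{thm:lower}
Assume that $g'$ has no zero in $(0,a^2]$ for some $a>0$. There is $\gamma_0>0$ such that for $0<\gamma\le\gamma_0$ and all large $R$
\[
 D(R)\ge c\,R^{\max\{2,\,4-4/d\}}.
\]
If $F(z)=\pm|z|^pz$ with $0<p<4/d$, this holds for every $\gamma>0$.
\end{thm}

The proofs are given in Sections~\ref{sect:upper} and~\ref{sect:lower}.

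\begin{corol}
Let $F(z)=\pm|z|^2z/(1+|z|^2)$ and let $\gamma$ be small. Then, for large $R$,
\[
 cR^2\le D(R)\le CR^2\quad (d=1,2),\qquad cR^{4-4/d}\le D(R)\le CR^4\quad(d\ge3).
\]
In particular, $D(R)=O(R^2)$ if and only if $d\le2$.
\end{corol}
\begin{proof}
Here $p=\beta=0$ and $g'$ has no zero, so both theorems apply.
\end{proof}

\begin{rem*}
We comment on the scope of these statements.
\begin{enumerate}
\item The exponents: The upper and lower bounds agree only for saturable $F$ and $d\le2$. In the other cases we do not determine the order of $D(R)$.
\item The detuning: For $d\ge2$ the examples in Theorem~\ref{thm:lower} have $\theta$ of order $R^{4/d}$. They do not exclude an extensive bound for fixed $\theta$ when $d\ge3$.
\item The damping: For saturable $F$, some smallness of $\gamma$ is necessary in Theorem~\ref{thm:lower}. If $\gamma>\sup_{s>0}s|g'(s)|$, then~\eqref{eq:lin} below shows that $S(t)$ is a strict contraction, and $\cA$ is a point.
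\end{enumerate}
\end{rem*}

\section{Proof of Theorem~\ref{thm:upper}}\label{sect:upper}

For a bounded operator $T$, let $s_j(T)$ be its distance from the operators of rank less than $j$. The Schatten norm $\|T\|_{\fS^q}$ is the $\ell^q$-norm of this sequence. We will use the following estimate~\cite[Thm.~2]{FLLS}:
\[
 \Big\|\int_\R\ue^{-\ui t\Delta}V(t)\ue^{\ui t\Delta}\,\ud t\Big\|_{\fS^{d+2}}\le C\|V\|_{L^r(\R^{1+d})}.
\]
For real $h$, consider $A_h:L^2(\R^d)\to L^2(\R^{1+d})$ given by $A_h\phi=h\,\ue^{\ui t\Delta}\phi$. Applying the estimate to $A_h^*A_h$ gives
\begin{equation}\label{eq:FLLS}
 \|A_h\|_{\fS^{2d+4}}^2\le C\|h^2\|_{L^r}.
\end{equation}
In particular, $A_h$ is compact if $h^2\in L^r$. This suffices to construct the attractor by Ball's energy method~\cite{Ba}, as in~\cite{GM}.

\begin{lemma}\label{lem:attr}
The maps $S(t)$ are weakly sequentially continuous. The global attractor exists and is contained in the closed ball of radius $\|f\|/\gamma$.
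\end{lemma}
\begin{proof}
Let $u_n(0)\rightharpoonup u_0$ and $I=[0,T]$. The solutions $u_n$ are bounded in $X_I$. By~\eqref{eq:small}, the norm of $F(u_n)+f-\ui\gamma u_n$ in $N_J$ tends to zero with the length of $J\subset I$, uniformly in $n$. Hence on each interval of a fine partition of $I$, the function $u_n$ is uniformly close in $L^2$ to a solution of $\ui\partial_tw+\Delta w+\theta w=0$ with bounded datum.

By~\eqref{eq:FLLS}, with $h$ the indicator of a bounded set, the sequence $u_n$ is therefore precompact in $L^2_{\mathrm{loc}}$. It is also equicontinuous in time for the weak topology of $L^2$. Along a subsequence, $u_n\to u$ in $L^2_{\mathrm{loc}}$ and $u_n(t)\rightharpoonup u(t)$ for all $t$. Since $1+p<m$, we have $F(u_n)\to F(u)$ in $L^1_{\mathrm{loc}}$. So $u$ solves~\eqref{eq:NLS}, and $u(t)=S(t)u_0$ by uniqueness.

Now let $v_n$ be bounded and $t_n\to\infty$. After extraction, $S(t_n-T)v_n\rightharpoonup w_T$ for every integer $T\ge0$, and then $S(T)w_T=w_0$. Apply~\eqref{eq:mass} at time $T$ to the data $S(t_n-T)v_n$ and $w_T$. The integral terms converge by weak continuity, so
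\[
 \limsup_n\|S(t_n)v_n\|^2\le\|w_0\|^2+\ue^{-2\gamma T}\|f\|^2/\gamma^2 .
\]
Letting $T\to\infty$ shows that $S(t_n)v_n\to w_0$ strongly. The semigroup is thus asymptotically compact. Every ball of radius greater than $\|f\|/\gamma$ is absorbing, and the claim follows~\cite[Ch.~I]{Te}.
\end{proof}

We turn to the linearised flow. Along a solution $u$ we have $DS(t)(u_0)=\ue^{(\ui\theta-\gamma)t}U(t,0)$, where $U$ is the propagator of
\begin{equation}\label{eq:lin}
 \ui\partial_tw+\Delta w=Zw,\qquad Zw=Vw+W\overline w .
\end{equation}
The coefficients are $V=g(|u|^2)+|u|^2g'(|u|^2)$ and $W=\ue^{-2\ui\theta t}u^2g'(|u|^2)$. Thus $V$ is real, and the pointwise norm of $Z$ is $|Z|=|V|+|W|=|F'(u)|$.

We will split $Z=Z_0+Z_1$ and denote by $U_0$ the propagator for $Z_0$. For a bounded $Z_0$, the operators $\widetilde U_0(t,s)=\ue^{-\ui t\Delta}U_0(t,s)\ue^{\ui s\Delta}$ satisfy, in the strong sense,
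\begin{equation}\label{eq:inter}
 \partial_t\widetilde U_0(t,s)=B(t)\widetilde U_0(t,s),\qquad \partial_s\widetilde U_0(t,s)=-\widetilde U_0(t,s)B(s),
\end{equation}
where $B(t)=-\ui\ue^{-\ui t\Delta}Z_0(t)\ue^{\ui t\Delta}$ is bounded. In the next two lemmas $I=[0,\tau]$ with $\tau\le1$, and $K=U(\tau,0)-U_0(\tau,0)$.

\begin{lemma}\label{lem:Sch}
There is $\eps_0>0$ such that, if $|Z_0|\le\gamma/2$ and $\|Z_1\|_{Y_I}\le\eps_0$, then
\[
 \|K\|_{\fS^{d+2}}\le C\|Z_1\|_{L^r(I\times\R^d)}.
\]
\end{lemma}
\begin{proof}
Let $h=|Z_1|^{1/2}$ and write $-\ui Z_1=hEh$, where $E$ acts pointwise and $|E|\le1$. For $\phi\in L^2$ and $y\in L^2(I\times\R^d)$ define
\begin{gather*}
 A\phi=h\,U_0(\cdot,0)\phi,\qquad A'y=\int_0^\tau U_0(\tau,s)h(s)y(s)\,\ud s,\\
 (My)(t)=h(t)\int_0^tU_0(t,s)h(s)E(s)y(s)\,\ud s .
\end{gather*}
Multiplication by $h$ maps $X_I$ to $L^2(I\times\R^d)$, and $L^2(I\times\R^d)$ to $N_I$, with norms at most $C\|Z_1\|_{Y_I}^{1/2}$. The Strichartz estimates hold for $U_0$ because $Z_0$ is bounded. Hence $\|M\|\le1/2$ for small $\eps_0$. By Duhamel's formula, $y=hU(\cdot,0)\phi$ solves $y=A\phi+My$, and $K\phi=A'Ey$. Therefore
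\[
 K=A'E(1-M)^{-1}A .
\]
Integrating~\eqref{eq:inter}, we obtain
\begin{align*}
 A&=A_h+\int_0^\tau 1_{(s,\tau)}\,A_h\,B(s)\widetilde U_0(s,0)\,\ud s,\\
 A'&=\ue^{\ui\tau\Delta}\Big(A_h^*+\int_0^\tau\widetilde U_0(\tau,s)B(s)\,A_h^*\,1_{(0,s)}\,\ud s\Big),
\end{align*}
where the indicators act in the time variable. By~\eqref{eq:FLLS}, both operators have $\fS^{2d+4}$-norm at most $C\|Z_1\|_{L^r}^{1/2}$. H\"older's inequality for Schatten norms finishes the proof.
\end{proof}

For an antilinear perturbation in low dimension one can do better. The computation below is the one behind the bilinear $L^2$-estimates of Ozawa and Tsutsumi~\cite{OT}.

\begin{lemma}\label{lem:HS}
Let $d\le2$, let $Z_0$ and $Z_1$ be bounded, and let $Z_1w=W_1\overline w$. Then
\[
 \|K\|_{\fS^2}\le C\|W_1\|_{L^2(I\times\R^d)},
\]
where $C$ depends on $Z_0$ and $Z_1$ only through their suprema.
\end{lemma}
\begin{proof}
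Set $\Xi(s)=-\ui\int_0^s\ue^{-\ui t\Delta}Z_1(t)\ue^{\ui t\Delta}\,\ud t$, and define $\widetilde U$ from $U$ as above. Duhamel's formula reads
\[
 \ue^{-\ui\tau\Delta}K=\int_0^\tau\widetilde U(\tau,s)\,\Xi'(s)\,\widetilde U_0(s,0)\,\ud s .
\]
By~\eqref{eq:inter} and its analogue for $U$, the outer factors have bounded derivatives. Integration by parts thus gives $\|K\|_{\fS^2}\le C\sup_s\|\Xi(s)\|_{\fS^2}$.

We have $\Xi(s)\phi=-\ui\int_0^s\ue^{-\ui t\Delta}W_1(t)\ue^{-\ui t\Delta}\overline\phi\,\ud t$. As an operator acting on $\overline\phi$, its kernel in Fourier space is a constant multiple of
\[
 \int_0^s\ue^{\ui t(|\xi|^2+|\xi'|^2)}\,\widehat W_1(t,\xi-\xi')\,\ud t .
\]
Put $\zeta=\xi-\xi'$ and $\omega=|\xi+\xi'|^2/2$, so that $|\xi|^2+|\xi'|^2=\omega+|\zeta|^2/2$. Polar coordinates in $\xi+\xi'$ give
\[
 \|\Xi(s)\|_{\fS^2}^2=C\int_{\R^d}\int_0^\infty\Big|\int_0^s\ue^{\ui t(\omega+|\zeta|^2/2)}\widehat W_1(t,\zeta)\,\ud t\Big|^2\omega^{d/2-1}\,\ud\omega\,\ud\zeta .
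\]
For $\omega\ge1$ the weight is at most one, and we use Plancherel's theorem in $t$. On $(0,1)$ the weight is integrable, and we use the Cauchy--Schwarz inequality in $t$. Both parts are bounded by $C\|W_1\|_{L^2}^2$.
\end{proof}

To pass from singular values to the dimension, we use the volume contraction method in the form given by Chepyzhov and Ilyin~\cite{CI}. It states the following. Let $S$ be a $C^1$-map of a Hilbert space and let $\cA=S\cA$ be compact. If $\sup_{u\in\cA}\prod_{j\le n}s_j(DS(u))<1$, then $\dim\cA\le n$.

Suppose that along every solution in $\cA$ we have a splitting with $\|U_0(\tau,0)\|\le\ue^{\gamma\tau/2}$ and $\|K\|_{\fS^q}\le\kappa$. Then $s_j(DS(\tau))\le\ue^{-\gamma\tau/2}(1+s_j(K))$, so
\[
 \prod_{j\le n}s_j(DS(\tau))\le\exp\big(-\gamma\tau n/2+\kappa n^{1-1/q}\big).
\]
We conclude that
\begin{equation}\label{eq:dim}
 \dim\cA\le1+\big(2\kappa/(\gamma\tau)\big)^q .
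\end{equation}

It remains to choose the splitting. Let $\|f\|\le R$ and $\mu=1+R$. Fix $\delta>0$ such that $|F'(z)|\le\gamma/2$ for $|z|\le\delta$. Let $\tau=c\mu^{-\beta}$ with $c$ small. By Lemmas~\ref{lem:wp} and~\ref{lem:attr}, all solutions in $\cA$ satisfy $\|u\|_{X_I}\le C\mu$.

For general $F$ we take $Z_1=Z\,1_{\{|u|>\delta\}}$. Then $|Z_0|\le\gamma/2$, which gives the required bound on $U_0$, and Lemma~\ref{lem:Sch} applies by~\eqref{eq:small}. Moreover $|Z_1|^r\le C|u|^{\max\{2,pr\}}$.

If $\beta\le2$, then $pr\le2$, and so $\|Z_1\|_{L^r}^r\le C\tau\mu^2$. If $\beta>2$, then $2<pr<m$. Interpolation between $L^2$ and $L^m$ then yields
\[
 \|Z_1\|_{L^r}^r\le C\tau^{r(1-dp/4)}\mu^{pr}\le C .
\]
In both cases~\eqref{eq:dim}, with $q=d+2=2r$, gives
\[
 \dim\cA\le C\tau^{-d-2}\max\{1,\tau\mu^2\}^2\le C\mu^{d\beta+\max\{4,2\beta\}} .
\]

If $F$ is saturable and $d\le2$, then $\tau$ is a constant. We now take $Z_1w=W_1\overline w$ with $W_1=W\,1_{\{|u|>\delta\}}$, so that all of $V$ is included in $Z_0$. Since $V$ is real, it does not affect the $L^2$-norm of a solution. Hence $\|U_0(\tau,0)\|\le\ue^{\gamma\tau/2}$ still holds. As $|W_1|\le C|u|$, Lemma~\ref{lem:HS} gives $\|K\|_{\fS^2}\le C\mu$. Now~\eqref{eq:dim} with $q=2$ shows $\dim\cA\le C\mu^2$, and Theorem~\ref{thm:upper} is proved.

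\section{Proof of Theorem~\ref{thm:lower}}\label{sect:lower}

Following the method of Babin and Vishik~\cite{BV}, we look for a stationary solution with a large unstable manifold. Let $\sigma=\pm1$ be the sign of $g'$ on $(0,a^2]$. Let $\varphi\in C_c^\infty(\R^d)$ be real with $|\varphi|\le a$. It is a stationary solution for the force
\begin{equation}\label{eq:force}
 f=(\Delta+\theta+\ui\gamma)\varph\!i-F(\varphi).
\end{equation}
Put
\[
 L=-\Delta-\theta+g(\varphi^2),\qquad b=|2\varphi^2g'(\varphi^2)|^{1/2},
\]
where both $g(\varphi^2)$ and $b$ are zero at the zeros of $\varphi$. The linearised equation for $w_1+\ui w_2$ is
\begin{equation}\label{eq:L}
 \partial_tw_1=Lw_2-\gamma w_1,\qquad \partial_tw_2=-(L+\sigma b^2)w_1-\gamma w_2 .
\end{equation}
Its unstable modes can be counted by a Birman--Schwinger argument. For $\nu>0$ define, on real-valued functions,
\[
 Q_\nu=b\,h_\nu(L)\,b,\qquad h_\nu(e)=\frac{-\sigma e}{e^2+\nu^2}.
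\]

\begin{prop}\label{prop:BS}
If $Q_\gamma$ has at least $n$ eigenvalues greater than one, then $\dim\cA(f,\theta)\ge n$.
\end{prop}
\begin{proof}
The operators $Q_\nu$ are compact and self-adjoint. They depend continuously on $\nu$ in norm and tend to zero as $\nu\to\infty$. Each of the $n$ largest eigenvalues therefore equals one at some $\nu>\gamma$.

If $Q_\nu\phi=\phi$, set
\[
 w_1=h_\nu(L)b\phi,\qquad w_2=-\sigma\nu(L^2+\nu^2)^{-1}b\phi .
\]
Then $bw_1=\phi$, $Lw_2=\nu w_1$ and $Lw_1+\nu w_2=-\sigma b^2w_1$. So $\ue^{(\nu-\gamma)t}(w_1,w_2)$ solves~\eqref{eq:L}, and the map $\phi\mapsto(w_1,w_2)$ is injective. It follows that $T=DS(\tau)(\varphi)$ has $n$ independent eigenvectors with eigenvalues greater than one.

With $\tau$ as in Section~\ref{sect:upper}, $T$ is a strict contraction plus a compact operator. We can thus find a circle $|z|=\lambda>1$ that avoids the spectrum of $T$, such that the spectral subspace $H$ for its exterior has finite dimension at least $n$. Since $S(\tau)$ is $C^1$, the local strong unstable manifold theorem applies. It gives a Lipschitz graph over a neighbourhood of zero in $H$, all of whose points have backward orbits converging to $\varphi$. A point with a bounded backward orbit belongs to $\cA$, so $\cA$ contains this graph.
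\end{proof}

We now choose $\varphi$. Fix smooth cut-off functions $\chi,\chi_0$ with values in $[0,1]$ and compact support. We require that $\chi=1$ on $[-3\pi,3\pi]^d$, that $\chi_0=1$ on $[-\pi,\pi]^d$, and that $\chi_0$ is supported in $(-3\pi,3\pi)^d$. For a large integer $\ell$ and a small $\eps>0$, let
\[
 \varphi(x)=a\cos(kx_1)\chi(x/\ell),\qquad
 (k,\theta)=\begin{cases}(\lfloor\eps\ell\rfloor,\ \lfloor\eps\ell\rfloor^2)& d\ge2,\\ (0,\ g(a^2)+\sigma\gamma)& d=1.\end{cases}
\]
The force~\eqref{eq:force} is bounded uniformly in $\ell$, because $k/\ell\le\eps$. Hence
\begin{equation}\label{eq:fnorm}
 \|f\|\le C\ell^{d/2}.
\end{equation}

On the torus $\mathbb T=(\R/2\pi\ell\Z)^d$ consider $L_{\mathbb T}=-\Delta-\theta+g(a^2\cos^2kx_1)$. For $\eta>0$, let $\mathcal E$ be the span of its real eigenfunctions with eigenvalues in $[-\sigma\gamma-\eta,-\sigma\gamma+\eta]$.

\begin{lemma}\label{lem:count}
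If $4\eps\le\eta$ and $\ell$ is large, then $\dim\mathcal E\ge c\,\ell^{\max\{1,2d-2\}}$, with $c>0$ independent of $\ell$.
\end{lemma}
\begin{proof}
For $d=1$ the eigenvalues are $n^2/\ell^2-\sigma\gamma$ with $n\in\Z$, and the claim is clear.

For $d\ge2$ they are $e_j+(n_2^2+\dots+n_d^2)/\ell^2-k^2$, where $e_j$ are the eigenvalues of $-\partial_1^2+g(a^2\cos^2kx_1)$. By the min-max principle, these differ from the eigenvalues of $-\partial_1^2$ by a bounded amount. So there are at least $c(k\ell)^{d-1}$ choices of $(j,n_2,\dots,n_{d-1})$ for which
\[
 e:=e_j+(n_2^2+\dots+n_{d-1}^2)/\ell^2\le k^2/2 .
\]
For each of them, $k^2-\sigma\gamma-e$ lies in $[0,2k^2]$. In this range, consecutive values of $n_d^2/\ell^2$ differ by at most $4k/\ell\le\eta$. Some $n_d$ therefore gives an eigenvalue in the required interval.
\end{proof}

For $P\in\mathcal E$ set $\psi=\chi_0(x/\ell)P$. Then $\|P\|_{L^2(\mathbb T)}\le\|\psi\|$. For large $\ell$ we have $\|\nabla P\|_{L^2(\mathbb T)}\le2k\|P\|_{L^2(\mathbb T)}$ if $d\ge2$. If $d=1$, the same holds with $2k$ replaced by $\sqrt\eta$. As $L$ and $L_{\mathbb T}$ have the same coefficients on the support of $\psi$,
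\[
 \|(L+\sigma\gamma)\psi\|\le C\big(\eta+\eps+\ell^{-1}\big)\|\psi\|\le\frac{\gamma}{20}\|\psi\|,
\]
provided that we choose $\eta$ small, then $\eps\le\eta/4$, and finally $\ell$ large. We have $h_\gamma(-\sigma\gamma)=1/(2\gamma)$ and $|h_\gamma'|\le\gamma^{-2}$. The spectral theorem thus gives
\begin{equation}\label{eq:h}
 \langle\psi,h_\gamma(L)\psi\rangle\ge\frac{9}{20\gamma}\|\psi\|^2 .
\end{equation}

We wish to divide $\psi$ by $b$, so we first remove a neighbourhood of the zeros of the cosine. Let $\psi'=\psi\,1_{\{|\cos kx_1|\ge\rho\}}$ with $0<\rho<1$. For $d=1$ this equals $\psi$. For $d\ge2$, the removed set meets each interval $J$ of length $\pi/k$ in the variable $x_1$ in measure at most $\pi\rho/k$. Furthermore
\[
 \sup_J|\psi|^2\le Ck\int_J|\psi|^2\,\ud x_1+Ck^{-1}\int_J|\partial_1\psi|^2\,\ud x_1,
 \qquad \|\partial_1\psi\|\le Ck\|\psi\|,
\]
with constants depending only on $d$ and $\chi_0$. We can thus fix $\rho$, independently of $a$ and $\gamma$, so that $\|\psi-\psi'\|\le\|\psi\|/10$.

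Let
\[
 b_0^2=\min_{\rho a\le z\le a}2z^2|g'(z^2)|>0,\qquad \gamma_0=b_0^2/3,\qquad \phi=\psi'/b .
\]
The linear map $P\mapsto\phi$ is injective, and $\|\phi\|\le\|\psi\|/b_0$. From~\eqref{eq:h} and $|h_\gamma|\le1/(2\gamma)$ we obtain, for $P\ne0$ and $\gamma\le\gamma_0$,
\[
 \langle\phi,Q_\gamma\phi\rangle=\langle\psi',h_\gamma(L)\psi'\rangle
 \ge\Big(\frac9{20}-\frac1{10}\Big)\frac{\|\psi\|^2}{\gamma}
 \ge\frac{21}{20}\|\phi\|^2 .
\]
By the min-max principle, $Q_\gamma$ has at least $\dim\mathcal E$ eigenvalues greater than one. Proposition~\ref{prop:BS}, Lemma~\ref{lem:count} and~\eqref{eq:fnorm} now give
\[
 D(C\ell^{d/2})\ge c\,\ell^{\max\{1,2d-2\}}
\]
for all large integers $\ell$. Since $D$ is non-decreasing, this is the asserted bound.

Finally, for $F(z)=\pm|z|^pz$ any $a$ is admissible and $b_0^2=p(\rho a)^p$. So $\gamma_0$ can be made as large as we like, which finishes the proof of Theorem~\ref{thm:lower}.

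\begin{thebibliography}{99}
\bibitem{BV} A.~V.~Babin and M.~I.~Vishik. \emph{Attractors of Evolution Equations}. North-Holland, 1992.
\bibitem{Ba} J.~M.~Ball. Global attractors for damped semilinear wave equations. \emph{Discrete Contin. Dyn. Syst.} 10 (2004), 31--52.
\bibitem{Ca} T.~Cazenave. \emph{Semilinear Schr\"odinger Equations}. Courant Lecture Notes 10, AMS, 2003.
\bibitem{CI} V.~V.~Chepyzhov and A.~A.~Ilyin. On the fractal dimension of invariant sets: applications to Navier--Stokes equations. \emph{Discrete Contin. Dyn. Syst.} 10 (2004), 117--135.
\bibitem{FLLS} R.~L.~Frank, M.~Lewin, E.~H.~Lieb and R.~Seiringer. Strichartz inequality for orthonormal functions. \emph{J. Eur. Math. Soc.} 16 (2014), 1507--1526.
\bibitem{Gh} J.-M.~Ghidaglia. Finite dimensional behavior for weakly damped driven Schr\"odinger equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 5 (1988), 365--405.
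\bibitem{GM} O.~Goubet and L.~Molinet. Global attractor for weakly damped nonlinear Schr\"odinger equations in $L^2(\R)$. \emph{Nonlinear Anal.} 71 (2009), 317--320.
\bibitem{La} P.~Lauren\c{c}ot. Long-time behaviour for weakly damped driven nonlinear Schr\"odinger equations in $\R^N$, $N\le3$. \emph{NoDEA} 2 (1995), 357--369.
\bibitem{Li} E.~H.~Lieb. On characteristic exponents in turbulence. \emph{Comm. Math. Phys.} 92 (1984), 473--480.
\bibitem{LL} L.~A.~Lugiato and R.~Lefever. Spatial dissipative structures in passive optical systems. \emph{Phys. Rev. Lett.} 58 (1987), 2209--2211.
\bibitem{OT} T.~Ozawa and Y.~Tsutsumi. Space-time estimates for null gauge forms and nonlinear Schr\"odinger equations. \emph{Differential Integral Equations} 11 (1998), 201--222.
\bibitem{Ru} D.~Ruelle. Large volume limit of the distribution of characteristic exponents in turbulence. \emph{Comm. Math. Phys.} 87 (1982), 287--302.
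\bibitem{Te} R.~Temam. \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}. 2nd ed., Springer, 1997.
\bibitem{WH} M.~Wang and J.~Huang. Finite dimensionality of the global attractor for a fractional Schr\"odinger equation on $\R$. \emph{Appl. Math. Lett.} 98 (2019), 432--437.
\end{thebibliography}

\end{document}
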